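\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ass}{General Assumptions}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\setm}{\setminus}
\newcommand{\simle}{\lesssim}
\newcommand{\simge}{\gtrsim}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\DeclareMathOperator{\capp}{cap}
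\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title{Wiener criteria and capacities for equations\\
of mixed order and mixed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We prove a necessary and sufficient Wiener criterion for nonlinear
equations that mix different orders with different growth exponents.
It covers the mixed local--nonlocal operator $-\Delta_p+(-\Delta_q)^s$
for all $p,q>1$ and $0<s<1$, as well as sums and superpositions of
fractional $p$-Laplacians with measurable coefficients.

For a finite sum, we show that the capacity of the operator is comparable
to that of one term, namely the term with the largest product $sp$ and,
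among those, the smallest $p$. This term alone determines the regular
boundary points. As a consequence, we find exactly when adding one
operator to another can make a regular point irregular.}

\medskip
\noindent{\small \emph{Key words and phrases}:
Boundary regularity, capacity, fractional $p$-Laplacian, mixed
local--nonlocal equation, nonstandard growth, Wiener criterion.}

\medskip
\noindent{\small \emph{Mathematics Subject Classification} (2020):
Primary: 31C45. Secondary: 31C15, 35J66, 35R11.}

\section{Introduction}

This paper is about boundary regularity for equations $\LL u=0$ in which
several orders and several growth exponents occur together. The model case is
\begin{equation}\label{eq-sum}
\LL=\LL_1+\dots+\LL_N,
\end{equation}
where $\LL_i$ is of type $(s_i,p_i)\in(0,1]\times(1,\infty)$ and the types
are distinct. An operator is \emph{of type} $(s,p)$ if it sends $u$ to
\begin{alignat*}{2}
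&2\,\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy
   &\quad&\text{when } s<1,\\
&{-\Div}(k(x)|\nabla u|^{p-2}\nabla u) &&\text{when } s=1.
\end{alignat*}
The coefficients are only measurable, with
$k(x,y)=k(y,x)\simeq|x-y|^{-n-sp}$ and $k(x)\simeq1$.

Let $\Om\subset\Rn$ be bounded and open. A point $x_0\in\partial\Om$ is
regular if solutions of the Dirichlet problem attain their continuous data
at $x_0$, see Definition~\ref{def-reg}. For a single operator such points
are described by the following test, where $\capp_{s,p}$ is the condenser
capacity of the $W^{s,p}$-seminorm.

\begin{thm}\label{thm-known}
\textup{(\cite{Wiener}, \cite{Mazya}, \cite{GZ}, \cite{KM} for $s=1$;
\cite{KLL23}, \cite{KLL25} for $s<1$)}
A point $x_0\in\partial\Om$ is regular for an operator of type $(s,p)$
if and only if
\begin{equation}\label{eq-W-sp}
\int_0^1\biggl(\frac{\capp_{s,p}(\overline{B(x_0,r)}\setm\Om,B(x_0,2r))}
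{r^{n-sp}}\biggr)^{1/(p-1)}\frac{dr}{r}=\infty.
\end{equation}
\end{thm}

Bj\"orn--Bj\"orn--Kim~\cite{BBK} recently determined when regularity for one
type implies regularity for another. Often neither implication holds. Which
points are then regular for the sum? To our knowledge, no Wiener criterion
has been available when both the orders and the exponents differ, even for
$-\Delta_p+(-\Delta_q)^s$. Such an operator is neither homogeneous nor scale
invariant. The dominating term depends on the size of the ball and on the
size of the solution, and it may happen that neither energy controls the
other, even on bounded functions.

We solve the problem for a larger class of operators,
\begin{equation}\label{eq-L}
\LL u(x)=-\Div\A(x,\nabla u)+2\,\mathrm{p.v.}\int_{\Rn}a(x,y,u(x)-u(y))\,dy,
\end{equation}
whose natural energy is
\begin{equation}\label{eq-E}
E(u)=\int_{\Rn}H_0(|\nabla u|)\,dx
+\int_{\Rn}\int_{\Rn}H(|x-y|,|u(x)-u(y)|)\,dy\,dx.
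\end{equation}
Either part may be absent. The precise assumptions, given in
Section~\ref{sec-spaces}, say that the growth lies between two powers
larger than one and that the order is bounded away from zero. The energy
per unit volume of a bump of radius $r$ and height $t$ is measured by
\begin{equation}\label{eq-G}
G_r(t)=H_0\Bigl(\frac tr\Bigr)
+\int_{\Rn}H\Bigl(|z|,t\min\Bigl\{\frac{|z|}{r},1\Bigr\}\Bigr)\,dz,
\quad\text{and we let } g_r(t)=\frac{G_r(t)}{t}.
\end{equation}

\begin{thm}\label{thm-Wiener}
\textup{(Wiener criterion)}
Let $\LL$ satisfy the general assumptions in Section~\ref{sec-spaces}, and
let $\capp$ be the condenser capacity of $E$. Then $x_0\in\partial\Om$ is
regular for $\LL$ if and only if
\begin{equation}\label{eq-W}
\int_0^1 g_r^{-1}\biggl(
\frac{\capp(\overline{B(x_0,r)}\setm\Om,B(x_0,2r))}{r^n}\biggr)
\frac{dr}{r}=\infty.
\end{equation}
\end{thm}

For the sum \eqref{eq-sum} we have $g_r(t)\simeq\sum_i t^{p_i-1}r^{-s_ip_i}$.
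Theorem~\ref{thm-Wiener} also applies to continuous superpositions over
$(s,p)$, see Section~\ref{sec-examples}. For finite sums the answer
simplifies as follows. We call $\LL_1$ the \emph{leading term} if for
every $i\ge2$,
\begin{equation}\label{eq-leading}
\text{either}\quad s_ip_i<s_1p_1,\qquad\text{or}\quad
s_ip_i=s_1p_1\text{ and }p_i>p_1.
\end{equation}
This can always be arranged by renumbering.

\begin{thm}\label{thm-leading}
A boundary point is regular for the sum \eqref{eq-sum} if and only if it is
regular for the leading term. In particular, $-\Delta_p+(-\Delta_q)^s$ has
the same regular points as $-\Delta_p$ if $sq\le p$, and the same regular
points as $(-\Delta_q)^s$ if $sq>p$.
\end{thm}

To deduce this from Theorem~\ref{thm-Wiener} we use the main idea
of~\cite{BBK}. There, two capacities are compared on each scale by
truncating an extremal function, and the comparison is then transferred to
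the Wiener integrals. The comparison needed here is the following one.

\begin{lem}\label{lem-comp}
Let $\LL$ be the sum \eqref{eq-sum} with leading term $\LL_1$. If $0<r\le1$
and $K\subset\overline{B(x_0,r)}$ is compact, then
\[
\capp(K,B(x_0,2r))\simeq\capp_{s_1,p_1}(K,B(x_0,2r)).
\]
\end{lem}

Inequalities between the individual capacities are classical, see
Adams--Hedberg~\cite[Section~5.5]{AH}. They do not suffice, since we need
one test function which is good for all the energies at once, while a
function in $W^{s_1,p_1}$ may lie outside $W^{s_i,p_i}$. We therefore
truncate each dyadic frequency of the function at its own level.

Together with \cite[Theorem~1.2]{BBK}, Theorem~\ref{thm-leading} shows that
additional diffusion can destroy regularity.

\begin{cor}\label{cor-destroy}
Let $\LL_1$ be the leading term of $\LL_1+\LL_2$. There is a bounded open
set with a boundary point that is regular for $\LL_2$ but irregular for
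$\LL_1+\LL_2$ if and only if
\[
s_1p_1<n\quad\text{and}\quad
\frac{n-s_1p_1}{p_1-1}>\frac{n-s_2p_2}{p_2-1}.
\]
\end{cor}

Let us place these results among earlier ones. Wiener~\cite{Wiener} found
the criterion for the Laplacian. For equations of $p$-Laplace type,
sufficiency is due to Maz'ya~\cite{Mazya} and Gariepy--Ziemer~\cite{GZ},
and necessity for all $p$ to Kilpel\"ainen--Mal\'y~\cite{KM}. Nonlocal
potential estimates were obtained by Kuusi--Mingione--Sire~\cite{KMS}, and
the nonlocal criterion by Kim--Lee--Lee~\cite{KLL23}. Closest to
Theorem~\ref{thm-Wiener} are the criteria for Orlicz growth by
Lee--Lee~\cite{LeeLee} (for $s=1$) and Kim--Lee--Lee~\cite{KLL25}
(for $s<1$). They allow several exponents, but only one order.

For mixed local--nonlocal equations with one exponent, Harnack inequalities
were proved by Garain--Kinnunen~\cite{GK} and potential estimates by
Byun--Song~\cite{BS}. De Filippis--Mingione~\cite{DM} treated different
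exponents when the local term dominates, and obtained interior gradient
regularity as well as boundary estimates in smooth domains. Superpositions
over $(s,p)$ were studied by Dipierro--Proietti
Lippi--Sportelli--Valdinoci~\cite{DPSV}, and their interior regularity for
fixed $p$ by Bhowmick--Ghosh--Kumar--Lakshmi~\cite{BGKL}.

Our proof of Theorem~\ref{thm-Wiener} uses neither Theorem~\ref{thm-known}
nor a Harnack inequality. Both directions come from one decay estimate,
Lemma~\ref{lem-decay}. Its test function, and the rising levels in the
necessity part, are adapted from~\cite{KM}. Summing the increments of the
infima in the sufficiency part goes back to~\cite{GZ}. The Caccioppoli and
logarithmic estimates follow the pattern of Di
Castro--Kuusi--Palatucci~\cite{DKP}.

Sections~\ref{sec-spaces} and~\ref{sec-cap} introduce solutions and
capacities. The estimates on a single ball are collected in
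Section~\ref{sec-est}, and they are iterated in Section~\ref{sec-Wiener} to
give Theorem~\ref{thm-Wiener}. Finite sums are treated in
Section~\ref{sec-sums}. Section~\ref{sec-examples} contains the proof of
Corollary~\ref{cor-destroy} and some examples.

\section{Energy spaces and solutions of $\LL u=0$}\label{sec-spaces}

We write $h_0(t)=H_0(t)/t$ and $h(\rho,t)=H(\rho,t)/t$. These functions,
and $g_r$, are given the value $0$ at $t=0$.

\begin{ass}
We fix $n\ge1$, $1<\al\le\be<\infty$, $0<\sigma\le1\le\La$ and a nonempty
bounded open set $\Om\subset\Rn$, and assume the following.
\begin{itemize}
\item[\rm(A1)] Each of $H_0$ and $H(\rho,\cdot\,)$, $\rho>0$, is a convex
function $F:[0,\infty)\to[0,\infty)$, possibly identically zero, such that
$L^\al F(t)\le F(Lt)\le L^\be F(t)$ for $L\ge1$.
\item[\rm(A2)] For each $t$, the function $\rho^{n+\sigma}H(\rho,t)$ is
nonincreasing in $\rho$.
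\item[\rm(A3)] $0<G_1(1)<\infty$.
\item[\rm(A4)] The Carath\'eodory functions $\A(x,\xi)$ and
$a(x,y,t)=a(y,x,t)$ are odd in the last variable. Each of the maps
$\A(x,\cdot\,)$ and $a(x,y,\cdot\,)$ is strictly monotone or identically
zero. For $\xi\in\Rn$ and $t\ge0$,
\begin{gather*}
\A(x,\xi)\cdot\xi\ge\La^{-1}H_0(|\xi|),\qquad|\A(x,\xi)|\le\La h_0(|\xi|),\\
\La^{-1}h(|x-y|,t)\le a(x,y,t)\le\La h(|x-y|,t).
\end{gather*}
\end{itemize}
\end{ass}

Unless stated otherwise, constants, including those in $\simle$ and
$\simeq$, depend only on $n$, $\al$, $\be$, $\sigma$ and $\La$. If
$B=B(x,r)$, then $tB=B(x,tr)$. By (A1), (A2) and a change of variables,
\begin{equation}\label{eq-scale}
L^{\al-1}\le\frac{g_r(Lt)}{g_r(t)}\le L^{\be-1}
\quad\text{and}\quad
L^{-\be}\le\frac{g_{Lr}(t)}{g_r(t)}\le L^{-\sigma},\qquad L\ge1,\ t>0.
\end{equation}
In particular, $g_r$ is an increasing homeomorphism of $[0,\infty)$. We use
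\eqref{eq-scale} freely. Distinguishing between $t'\le\eps t$ and
$t'>\eps t$ gives
\begin{equation}\label{eq-Young}
h(\rho,t)t'\le\eps H(\rho,t)+\eps^{1-\be}H(\rho,t'),\qquad 0<\eps\le1,
\end{equation}
and likewise for $h_0$.

Let $V$ consist of all $u\in L^1_{\rm loc}(\Rn)$, weakly differentiable if
$H_0\not\equiv0$, with $E(u)<\infty$. It is a vector lattice containing the
constants and $\Lip_c(\Rn)$. It is closed under composition with Lipschitz
functions, and its bounded elements form an algebra. By $E(u,B)$ we mean
\eqref{eq-E} with all integrals taken over $B$. Inequalities between
functions in $V$ are understood a.e.

The next inequality replaces the Sobolev inequality. Its proof uses a
subdivision argument as in Bourgain--Brezis--Mironescu~\cite{BBM}.

\begin{lem}\label{lem-PI}
Let $B$ be a ball of radius $r$, $w\in V$ and $S=\{x\in B:w(x)\ne0\}$.
If $|S|\le(1-\theta)|B|$, where $0<\theta\le\frac12$, then
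\[
\int_BG_r(|w|)\,dx\simle\frac1\theta\biggl(\frac{|S|}{|B|}\biggr)^{\kappa}
E(w,B),\qquad\text{where }\kappa=\frac\sigma n.
\]
\end{lem}

\begin{proof}
Let $0<\rho\le2r$ and $\rho_i=2^{-i}\rho$. Splitting the integral in
\eqref{eq-G} into $\{|z|\ge\rho\}$ and dyadic shells, we get from (A1) and
(A2) that
\[
G_\rho(t)\simle H_0(t/\rho)+\sum_{i=0}^\infty\rho_i^nH(\rho_i,2^{-i}t).
\]
Put $B^z=B\cap(B-z)$ and $D_zw(x)=|w(x+z)-w(x)|$. Let $|z|<\rho$ and
$z'=2^{-i}z$. We divide the segment from $x$ to $x+z$ into $2^i$ equal parts.
Jensen's inequality and (A2) give
\begin{align*}
\int_{B^z}H(\rho_i,2^{-i}D_zw)\,dx&\le\int_{B^{z'}}H(\rho_i,D_{z'}w)\,dx\\
&\le\Bigl(\frac{|z'|}{\rho_i}\Bigr)^{n+\sigma}
\int_{B^{z'}}H(|z'|,D_{z'}w)\,dx.
\end{align*}
Similarly, $\int_{B^z}H_0(D_zw/\rho)\,dx\le\int_BH_0(|\nabla w|)\,dx$.
Now integrate over $|z|<\rho$ and sum over $i$. Since
$\rho^{-n}\rho_i^n\,dz=dz'$ and
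$\sum_{\rho_i>|z'|}(|z'|/\rho_i)^{n+\sigma}\le2$, we obtain
\begin{equation}\label{eq-chain}
\rho^{-n}\int_B\int_{B\cap B(x,\rho)}G_\rho(|w(x)-w(y)|)\,dy\,dx\simle E(w,B).
\end{equation}
We may assume that $|S|>0$, and choose $\rho$ so that
$|S|=(1-\theta)(\rho/2r)^n|B|$. For $x\in B$ we have
$|B\cap B(x,\rho)|\ge(\rho/2r)^n|B|$, so $w$ vanishes on a subset of
$B\cap B(x,\rho)$ of measure $\simge\theta\rho^n$. Thus \eqref{eq-chain}
yields $\theta\int_BG_\rho(|w|)\,dx\simle E(w,B)$. Finally,
$G_r\simle(\rho/2r)^\sigma G_\rho$.
\end{proof}

For a bounded open set $U$, the functions in $V$ vanishing outside $U$ form
a Banach space with the norm $\inf\{t>0:E(u/t)\le1\}$. It embeds
continuously into $L^1$ by Lemma~\ref{lem-PI}, and $E$ is continuous on it.
The map $u\mapsto(\nabla u,u(x)-u(y))$ identifies it with a closed subspace
of a product of generalized Orlicz spaces, where we omit the parts on which
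$H_0$ or $H$ is identically zero. These spaces are reflexive because
$1<\al\le\be<\infty$, see Harjulehto--H\"ast\"o~\cite[Section~3.6]{HH}.
Hence so is the closure $V_0(U)$ of $\Lip_c(U)$. By mollification, this is
also the closure of $C_c^\infty(U)$.

\begin{lem}\label{lem-V0}
Let $U$ and $U'$ be bounded open sets and $w\in V$.
\begin{itemize}
\item[\rm(a)] Let $\mathcal C\subset V_0(U)$ be closed and convex. If
$u_k\in\mathcal C$, $\sup_kE(u_k)<\infty$ and $u_k\to u$ a.e., then
$u\in\mathcal C$.
\item[\rm(b)] If $w$ has compact support in $U$, or if $0\le w\le|v|$ for
some $v\in V_0(U)$, then $w\in V_0(U)$.
\item[\rm(c)] If $0\le w\in V_0(U)\cap V_0(U')$, then $w\in V_0(U\cap U')$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from reflexivity and Mazur's lemma. By Jensen's inequality,
mollification does not increase $E$, so (a) gives the first case of (b).
For the second case, apply (a) to $\min\{w,|\phi_k|\}$, where
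$\phi_k\in\Lip_c(U)$ tend to $v$ in norm and a.e. For (c), apply (a) to
$\min\{|\phi_k|,|\phi_k'|\}$, where $\phi_k\in\Lip_c(U)$ and
$\phi_k'\in\Lip_c(U')$ tend to $w$ in the same sense.
\end{proof}

For $u,\phi\in V$ we write $Du=u(x)-u(y)$ and
\[
\EE(u,\phi)=\int_{\Rn}\A(x,\nabla u)\cdot\nabla\phi\,dx
+\int_{\Rn}\int_{\Rn}a(x,y,Du)D\phi\,dy\,dx.
\]
The integrals converge absolutely by \eqref{eq-Young}. We call $u\in V$ a
\emph{supersolution} in $U$ if $\EE(u,\phi)\ge0$ for all
$0\le\phi\in V_0(U)$, and a \emph{solution} if both $u$ and $-u$ are
supersolutions.

The \emph{comparison principle} holds: if $u$ is a supersolution and $v$ a
solution in $U$, and $w=(v-u)_+\in V_0(U)$, then $v\le u$. Indeed,
$\EE(v,w)-\EE(u,w)\le0$, so strict monotonicity gives $E(w)=0$.

For $f\in V$, the operator $v\mapsto\EE(f+v,\cdot\,)$ on $V_0(U)$ is
monotone. By \eqref{eq-Young} it is also coercive, and continuous on
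finite-dimensional subspaces. Its variational inequality is therefore
solvable on every nonempty closed convex set, see
Kinderlehrer--Stampacchia~\cite[Section~III.1]{KS}. In particular, there is
a solution $u_f$ in $\Om$ with $u_f-f\in V_0(\Om)$. By comparison it is
unique, and $\inf f\le u_f\le\sup f$.

\begin{deff}\label{def-reg}
A point $x_0\in\partial\Om$ is \emph{regular} for $\LL$ if
\[
\esslim_{\Om\ni x\to x_0}u_f(x)=f(x_0)
\quad\text{for every bounded } f\in V\cap C(\Rn).
\]
\end{deff}

Bounded solutions have continuous representatives, see
Remark~\ref{rmk-cont}, and for these the essential limit is an ordinary limit.

\section{Capacities}\label{sec-cap}

\emph{The general assumptions of Section~\ref{sec-spaces} remain in force.
From now on, $x_0=0$.}

\begin{deff}
Let $K$ be a compact subset of a ball $B$. A function $\zeta\in\Lip_c(B)$ is
\emph{admissible} if $\zeta\ge1$ on $K$. Let $\K(K,B)$ be the closure in
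$V_0(B)$ of the admissible functions. The \emph{condenser capacity} is
\[
\capp(K,B)=\inf_{\zeta\text{ admissible}}E(\zeta)=\inf_{v\in\K(K,B)}E(v).
\]
For a closed set $F$, we define $\de(F,r)\ge0$ by
\[
r^ng_r(\de(F,r))=\capp(F\cap\overline{B(0,r)},B(0,2r)).
\]
\end{deff}

Thus the integrand in \eqref{eq-W} is $\de(\Om^c,r)$. For a ball $B$ of
radius $r$, let $\eta_B$ be the $8/r$-Lipschitz function which equals $1$ in
$\frac58B$ and vanishes outside $\frac34B$. For $x\in B$ we have
$|D(w\eta_B)|\le\chi_B(y)|Dw|+|w(x)|\,|D\eta_B|$, and hence
\begin{equation}\label{eq-cutoff}
E(w\eta_B)\simle E(w,B)+\int_BG_r(|w|)\,dx.
\end{equation}

\begin{lem}\label{lem-sum}
We have $\de(F,r)\simle1$, and $\de(F,r)\simle\de(F,r')$ when
$r\le r'\le2r$. Consequently, for every $r_0>0$, condition \eqref{eq-W} is
equivalent to $\sum_{j\ge1}\de(\Om^c,2^{-j}r_0)=\infty$.
\end{lem}

\begin{proof}
Let $\eta=\eta_{B(0,2r)}$. The first claim holds since
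$E(\eta)\simle r^ng_r(1)$. If $\zeta$ is admissible for the capacity
defining $\de(F,r')$, then $\zeta\eta$ is admissible for the one defining
$\de(F,r)$. Moreover, $E(\zeta\eta)\simle E(\zeta)$, by \eqref{eq-cutoff}
and Lemma~\ref{lem-PI} in $B(0,8r)$.
\end{proof}

By a \emph{potential} of $K$ in $B$ we mean a function $u\in\K(K,B)$ such
that $\EE(u,v-u)\ge0$ for all $v\in\K(K,B)$. It exists by the discussion in
Section~\ref{sec-spaces}.

\begin{lem}\label{lem-pot}
Let $u$ be a potential of $K$ in $B$.
\begin{itemize}
\item[\rm(a)] $0\le u\le1$ and $E(u)\simle\capp(K,B)$.
\item[\rm(b)] $u$ is a supersolution in $B$ and a solution in $B\setm K$.
\item[\rm(c)] If $0\le l<1$ and $B'$ is a ball, then
$(u-l)_+\eta_{B'}/(1-l)\in\K(K\cap\frac12\overline{B'},B')$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-V0}(a), $v=\min\{u_+,1\}\in\K(K,B)$. As $u-v$ is a
nondecreasing $1$-Lipschitz function of $u$, we get
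$E(u-v)\le\La\EE(u,u-v)\le0$, and so $u=v$. For admissible $\zeta$ we have
$E(u)\le\La\EE(u,u)\le\La\EE(u,\zeta)$, and \eqref{eq-Young} completes the
proof of (a). Part (b) holds because $u+\phi\in\K(K,B)$ if
$0\le\phi\in V_0(B)$ or $\phi\in V_0(B\setm K)$. For (c), approximate $u$ by
admissible functions, truncate them to $[0,1]$ and use
Lemma~\ref{lem-V0}(a).
\end{proof}

\section{Caccioppoli, growth and decay estimates}\label{sec-est}

\emph{The general assumptions of Section~\ref{sec-spaces} remain in force.}

\medskip

All our energy estimates are cases of the following inequality. In it,
$\psi_x=\psi(u(x))$ and $\ell_x=\ell(u(x))$, and the first argument $|x-y|$
of $h$ is suppressed.

\begin{lem}\label{lem-Cacc}
Let $B$ be a ball or $\Rn$, and let $u\in V$ take its values in a compact
interval $I$ on $B$. Let $\psi:I\to[0,\infty)$ be monotone and Lipschitz,
and $\ell:I\to(0,\infty)$ be continuous, with
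\begin{equation}\label{eq-ell}
\max\{\psi(t),\psi(t')\}|t-t'|\le\max\{\ell(t),\ell(t')\}|\psi(t)-\psi(t')|
\end{equation}
whenever $\psi(t)\psi(t')>0$. Let $\eta\in\Lip_c(B)$, $0\le\eta\le1$,
$U=\{\eta=1\}$ and
\begin{align*}
Q&=\int_Uh_0(|\nabla u|)|\nabla\psi(u)|\,dx
+\int_U\int_Uh(|Du|)|\psi_x-\psi_y|\,dy\,dx,\\
R&=\int_B\psi_xh_0(\ell_x|\nabla\eta|)|\nabla\eta|\,dx\\
&\quad+\int_B\int_B\min\{\psi_x,\psi_y\}
h(\max\{\ell_x,\ell_y\}|D\eta|)|D\eta|\,dy\,dx,\\
T^\pm(x)&=\int_{B^c}h((u(y)-u(x))_\pm)\,dy.
\end{align*}
Then, for some constants $c,C>0$,
\begin{equation}\label{eq-Cacc}
cQ\le\pm\EE(u,\psi(u)\eta^\be)+CR+C\int_B\psi(u)\eta^\be T^\pm\,dx,
\end{equation}
with the upper signs for nondecreasing $\psi$ and the lower signs for
nonincreasing $\psi$.
\end{lem}

\begin{proof}
Since $\LL$ is odd, we may assume that $\psi$ is nondecreasing. Let
$\phi=\psi(u)\eta^\be$ and $\eta_x=\eta(x)$. For $x,y\in B$ with $Du>0$,
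write
\[
D\phi=X-Y,\quad\text{where } X=(\psi_x-\psi_y)\eta_x^\be\ge0
\text{ and } Y=\psi_y(\eta_y^\be-\eta_x^\be).
\]
If $Y\le X/2$, then $D\phi\ge X/2$. Otherwise $\psi_y>0$, $\eta_y>\eta_x$ and
\[
(\psi_x-\psi_y)\eta_y^\be<(\psi_x+\psi_y)(\eta_y^\be-\eta_x^\be)
\le2\be\psi_x\eta_y^{\be-1}|D\eta|.
\]
Then \eqref{eq-ell} gives $\eta_yDu\le2\be\max\{\ell_x,\ell_y\}|D\eta|$.
Since $\eta_y^{\be-1}h(Du)\le h(\eta_yDu)$, it follows that
\[
a(x,y,Du)Y\simle\psi_yh(\max\{\ell_x,\ell_y\}|D\eta|)|D\eta|.
\]
In both cases, $a(x,y,Du)D\phi$ is at least $h(Du)X/2\La$ minus a constant
times the second integrand in $R$. The pairs with $Du<0$ are symmetric.
For $x\in B$ and $y\notin B$ we have
$a(x,y,Du)D\phi\ge-\La h((u(y)-u(x))_+)\phi(x)$, which accounts for the last
term in \eqref{eq-Cacc}.

For the local part, \eqref{eq-ell} implies that
$\psi(u)|\nabla u|\le\ell(u)|\nabla\psi(u)|$ a.e.\ in $B$, and
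\[
\A(x,\nabla u)\cdot\nabla\phi\ge h_0(|\nabla u|)\eta^{\be-1}
\bigl(\La^{-1}\eta|\nabla\psi(u)|-\La\be\psi(u)|\nabla\eta|\bigr).
\]
Either the second term in the bracket is at most half of the first one, or
$\eta|\nabla u|\simle\ell(u)|\nabla\eta|$. We conclude as above and integrate.
\end{proof}

If $B$ has radius $r$ and $\eta$ is $L/r$-Lipschitz, $L\ge1$, then
$|D\eta|\le L\min\{|x-y|/r,1\}$. Integrating first in the variable where
$\ell$ is smaller, we get
\begin{equation}\label{eq-R}
R\simle L^\be\int_B\psi(u)g_r(\ell(u))\,dx.
\end{equation}
If $\ell$ is constant, then $B$ can be replaced by $\{\eta>0\}$ in
\eqref{eq-R}, since $D\eta=0$ unless $x$ or $y$ lies in this set.

\begin{lem}\label{lem-mass}
Let $u$ be a potential of $K$ in $B$. If $\phi\in V$ has compact support in
$B$ and $0\le\phi\le1$, then $\EE(u,\phi)\simle\capp(K\cap\supp\phi,B)$.
\end{lem}

\begin{proof}
Let $\zeta$ be admissible for this capacity and $\eta=\min\{2\zeta_+,1\}$.
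Then $\phi(1-\eta^\be)$ has compact support in $B\setm K$, and
$\phi\le2-u$. By Lemma~\ref{lem-pot}(b),
\[
\EE(u,\phi)=\EE(u,\phi\eta^\be)\le\EE(u,(2-u)\eta^\be).
\]
Lemma~\ref{lem-Cacc} in $\Rn$, with $\psi(t)=2-t$ and $\ell=2$, shows that
the right-hand side is $\simle E(\eta)\simle E(\zeta)$.
\end{proof}

In the rest of this section $B$ is a ball of radius $r$, and
\[
\Tail(w,B)=\sup_{x\in\frac34B}\int_{B^c}h(|x-y|,|w(y)|)\,dy.
\]
For constants $t\ge0$ we have $\Tail(t,B)\le g_{r/4}(t)\simle g_r(t)$. Hence,
if $u\ge l$ in $B$, then
\begin{equation}\label{eq-Tminus}
T^-\simle g_r(u-l)+\Tail((l-u)_+,B)\quad\text{in }\tfrac34B.
\end{equation}

\begin{lem}\label{lem-growth}
For every $\eps\in(0,1)$ there is $M\ge1$ with the following property. Let
$u$ be a bounded supersolution in $B$, and let $k>0$. If $u\ge0$ in $B$,
\[
\Tail(u_-,B)\le g_r(k)\quad\text{and}\quad
|\{u>Mk\}\cap\tfrac12B|\ge\eps|\tfrac12B|,
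\]
then $u\ge k/2$ in $\frac12B$.
\end{lem}

\begin{proof}
Let $M=2^J$, with an integer $J$ to be chosen, and $B'=\frac58B$. First take
$\psi(t)=1/g_r(t+k)$. For $0\le t<t'$,
\begin{equation}\label{eq-log}
\frac{\psi(t)-\psi(t')}{\psi(t)}\ge1-\Bigl(\frac{t+k}{t'+k}\Bigr)^{\al-1}
\simge\frac{t'-t}{t'+k},
\end{equation}
so \eqref{eq-ell} holds with $\ell(t)=C(t+k)$. With $\eta=\eta_B$, the
estimates \eqref{eq-Cacc}--\eqref{eq-Tminus} give $Q\simle|B|$.

Let $t_i=2^ik$ and $w_i=\min\{(2t_i-u)_+,t_i\}$ for $0\le i<J$. By
\eqref{eq-log}, $|\psi'|\simge1/G_r(t_i)$ a.e.\ on $[t_i,2t_i]$. Hence
$|\psi_x-\psi_y|\simge\sum_i|Dw_i|/G_r(t_i)$, and similarly for the
gradients. Each $w_i$ vanishes where $u>Mk$ and equals $t_i$ where $u\le k$.
So Lemma~\ref{lem-PI} in $B'$ yields
\begin{equation}\label{eq-shrink}
\eps J\,|\{u\le k\}\cap B'|\simle\sum_{i=0}^{J-1}\frac{E(w_i,B')}{G_r(t_i)}
\simle Q\simle|B|.
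\end{equation}

Next comes De Giorgi's iteration. For $i\ge0$, let
\[
B^i=(\tfrac12+2^{-i-3})B,\quad k_i=(\tfrac12+2^{-i-1})k\quad\text{and}\quad
Y_i=\frac{|\{u<k_i\}\cap B^i|}{|B|}.
\]
By \eqref{eq-shrink}, $Y_i\le Y_0\simle1/(\eps J)$, and we may assume that
$Y_0\le2^{-n-1}$. Use Lemma~\ref{lem-Cacc} with $\psi(t)=(k_i-t)_+$,
$\ell=k$ and the $2^{i+4}/r$-Lipschitz function $\eta$ which equals $1$ in
$B^{i+1}$ and $0$ outside $B^i$. By \eqref{eq-R} for constant $\ell$ and
\eqref{eq-Tminus},
\[
E((k_i-u)_+,B^{i+1})\simle2^{i\be}G_r(k)Y_i|B|.
\]
Lemma~\ref{lem-PI} in $B^{i+1}$ then gives
$G_r(2^{-i-2}k)Y_{i+1}\simle2^{i\be}G_r(k)Y_i^{1+\kappa}$, and so
$Y_{i+1}\simle4^{i\be}Y_i^{1+\kappa}$. Thus $Y_i\to0$ if $J$ is large enough.
\end{proof}

We measure the size of a function $v\ge0$ by a mean which is slightly
stronger than the one given by $g_r$. Let
\[
\tau=\frac{\kappa(\al-1)}{4\be},\qquad\gamma=\tau(\be-1),\qquad
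\Psi_r(t)=t^\gamma g_r(t)
\]
and
\[
N(v,B)=\Psi_r^{-1}\biggl(\avg{B}\Psi_r(v)\,dx\biggr).
\]
For $d>0$ we have $g_r(v)\le g_r(d)+d^{-\gamma}\Psi_r(v)$, and therefore
\begin{equation}\label{eq-mean}
\avg{B}g_r(v)\,dx\le2g_r(d)\quad\text{if } N(v,B)\le d.
\end{equation}

\begin{lem}\label{lem-decay}
For every $A\ge1$ there are $\eps\in(0,\frac12]$ and $C_A>0$ with the
following property. Let $u\in V$, $0\le u\le1$, $l\ge0$, $v=(u-l)_+$ and
$d>0$. Assume that $N(v,B)\le d$ and that one of the following holds.
\begin{itemize}
\item[\rm(a)] $\Tail(v,B)\le Ag_r(d)$, and $\EE(u,\phi)\le Ar^ng_r(d)$ for all
$\phi\in V$ with compact support in $B$ and $0\le\phi\le1$.
\item[\rm(b)] $\Tail((l-u)_+,B)\le Ag_r(d)$, and $u$ is a supersolution in $B$
with $u\ge l$ in $B$.
\end{itemize}
Then $E(v,\frac12B)\le C_Ar^ng_r(d)$. If in addition
\begin{equation}\label{eq-small}
|\{v>\eps d\}\cap\tfrac12B|\le\eps|\tfrac12B|,
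\end{equation}
then $N(v,\frac12B)\le d/2$.
\end{lem}

\begin{proof}
In this proof the constants may depend on $A$, but not on $\eps$. The function
\[
\omega(t)=\tfrac12\bigl(t+1-(1+t/d)^{-\tau}\bigr),\qquad t\ge0,
\]
is concave and increasing, maps $[0,1]$ into $[0,1)$, and satisfies
\begin{equation}\label{eq-omega}
1/\omega'(t)\simle\min\{1,(d+t)(1+t/d)^\tau\}.
\end{equation}
We use Lemma~\ref{lem-Cacc} with $\eta=\eta_B$, taking $\psi(u)=\omega(v)$ in
case (a) and $\psi(u)=1-\omega(v)$, $I=[l,1]$, in case (b). By concavity,
\eqref{eq-ell} holds with $\ell(u)=1/\omega'(v)$. From \eqref{eq-omega},
\[
g_r(\ell(u))\simle(1+v/d)^\gamma g_r(d+v)\simle d^{-\gamma}(\Psi_r(d)+\Psi_r(v)).
\]
Hence $R\simle r^ng_r(d)$ by \eqref{eq-R}. The other two terms on the
right-hand side of \eqref{eq-Cacc} have the same upper bound. In case (a)
this is because $T^+\le\Tail(v,B)$ where $\psi(u)\eta>0$. In case (b) the
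first term is nonpositive, and we use \eqref{eq-Tminus} and \eqref{eq-mean}
for the last one. So $Q\simle r^ng_r(d)$.

Concavity also gives $\omega'(t)E(\min\{v,t\},\frac12B)\le Q$ for all $t>0$.
With $t=1$ this proves the first claim, while
\begin{equation}\label{eq-trunc}
E(\min\{v,2t\},\tfrac12B)\simle t(t/d)^\tau r^ng_r(d)\quad\text{for }t\ge d.
\end{equation}

Assume \eqref{eq-small}, and let $Y(t)=|\{v>t\}\cap\frac12B|/|\frac12B|$.
For $t\ge d$ we have $Y(t)\le\eps$. Lemma~\ref{lem-PI}, applied to
$\min\{(v-t)_+,t\}$, and \eqref{eq-trunc} show that
\begin{equation}\label{eq-Y}
Y(2t)\simle Y(t)^\kappa\Bigl(\frac td\Bigr)^\tau\frac{g_r(d)}{g_r(t)}.
\end{equation}
As $\tau\le(\al-1)/2$, this gives $Y(2t)\simle\eps^\kappa(d/t)^{(\al-1)/2}$.
We insert this bound into \eqref{eq-Y}, used with $2t$ in place of $t$.
Since $\tau+\gamma=\kappa(\al-1)/4$, the result is
\[
\Psi_r(8t)Y(4t)\simle\eps^{\kappa^2}(d/t)^{\kappa(\al-1)/4}\Psi_r(d).
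\]
Summing over $t=2^id$, $i\ge0$, we arrive at
\[
\avg{\frac12B}\Psi_r(v)\,dx\le\Psi_r(\eps d)+\eps\Psi_r(4d)
+C\eps^{\kappa^2}\Psi_r(d)\simle(\eps^{\al-1}+\eps^{\kappa^2})\Psi_r(d/2).
\]
Because $\Psi_{r/2}\simeq\Psi_r$, the second claim follows for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm-Wiener}}\label{sec-Wiener}

\emph{The general assumptions of Section~\ref{sec-spaces} remain in force.}

\medskip

Given $r_0>0$, we write $r_j=2^{-j}r_0$, $B_j=B(0,r_j)$ and $g_j=g_{r_j}$.
If $i<j$, $x\in\frac34B_j$ and $y\in B_i\setm B_{i+1}$, then
$|x-y|\ge r_i/8$. Moreover, $r_i^nh(r_i/8,t)\simle g_i(t)$, since $h$ is
nonincreasing in its first argument. Hence
\begin{equation}\label{eq-tail}
\Tail(w,B_j)\simle g_0(\|w\|_{L^\infty(B_0^c)})
+\sum_{i=0}^{j-1}\avg{B_i}g_i(|w|)\,dx.
\end{equation}

We absorb these tails by slowly decreasing majorants, in the manner of the
frequency envelopes of Tao~\cite{Tao}. Fix $\lambda\in[\frac12,1)$ with
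$\lambda^{\be-1}\ge2^{-\sigma/2}$. A positive sequence $(d_j)_{j\ge0}$ is
\emph{slow} if $d_{j+1}\ge\lambda d_j$ for all $j$. In that case
$d_i+\dots+d_j\simle\lambda^{i-j}d_j$, and \eqref{eq-scale} gives
\begin{equation}\label{eq-slow}
\sum_{i=0}^jg_i(d_i+\dots+d_j)\simle\sum_{i=0}^j2^{-(j-i)\sigma/2}g_j(d_j)
\simle g_j(d_j).
\end{equation}
The \emph{envelope} of a nonnegative sequence $(c_j)_{j\ge0}$ with $c_0>0$ is
$d_j=\sum_{i=0}^j\lambda^{j-i}c_i$. It is slow, $d_j\ge c_j$ and
$\sum_jd_j=(1-\lambda)^{-1}\sum_jc_j$.

\begin{prop}\label{prop-lower}
Let $u$ be a supersolution in $B_0$ with $0\le u\le1$ in $\Rn$. Put
$m_j=\essinf_{B_j}u$ and $v_j=(u-m_j)_+$. Then there is a positive summable
sequence $(d_j)$ such that for all $j\ge0$,
\[
N(v_j,B_j)\le d_j\quad\text{and}\quad E(v_j,B_{j+1})\simle r_j^ng_j(d_j).
\]
\end{prop}

\begin{proof}
Let $(e_j)$ be the envelope of the sequence $c_0=1$, $c_j=m_{j+1}-m_j$,
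$j\ge1$. It is summable. We have $(m_j-u)_+\le e_i+\dots+e_j$ in $B_i$ for
$i<j$, and $(m_j-u)_+\le e_0$ everywhere. By \eqref{eq-tail} and
\eqref{eq-slow}, there is $C_0>2$ such that
\[
\Tail((m_j-u)_+,B_j)\le g_j(C_0e_j).
\]
Take $\eps$ from Lemma~\ref{lem-decay} with $A=1$, and then $M$ from
Lemma~\ref{lem-growth}. Let $d_j=MC_0e_j/\eps$. Since
$m_{j+1}-m_j<C_0e_j/2$, Lemma~\ref{lem-growth} applied to $u-m_j$ with
$k=C_0e_j$ shows that
\[
|\{v_j>\eps d_j\}\cap B_{j+1}|<\eps|B_{j+1}|.
\]
Clearly $N(v_0,B_0)\le1\le d_0$. If $N(v_j,B_j)\le d_j$, then case (b) of
Lemma~\ref{lem-decay} gives the energy bound and
\[
N(v_{j+1},B_{j+1})\le N(v_j,B_{j+1})\le d_j/2\le d_{j+1}.
\]
The proposition follows by induction.
\end{proof}

\begin{remark}\label{rmk-cont}
With $m=\lim_jm_j$, it follows that $|\{|u-m|>t\}\cap B_j|/|B_j|\to0$ for
every $t>0$. If $u$ is a solution, the same applies to $1-u$, so the
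essential upper and lower limits of $u$ agree. Thus bounded solutions have
continuous representatives.
\end{remark}

\begin{prop}\label{prop-upper}
There is $\eps_0>0$, independent of $r_0$, with the following property. Let
$K\subset\overline{B}_1$ be compact with $\sum_{j\ge1}\de(K,r_j)\le\eps_0$,
and let $u$ be a potential of $K$ in $B_0$. Then
\begin{equation}\label{eq-half}
|\{u>\tfrac12\}\cap B_j|\le\tfrac12|B_j|\quad\text{for all }j\ge1.
\end{equation}
\end{prop}

\begin{proof}
Write $\de_j=\de(K,r_j)$ for $j\ge1$, and let $t\in(0,1)$ be a constant to be
chosen. Lemma~\ref{lem-PI} in $2B_0$ and Lemma~\ref{lem-pot}(a) give
$G_{r_0}(t)|\{u>t\}|\simle r_0^ng_0(\de_1)$. If $\eps_0\le1$, then
$|\{u>t\}|\simle\eps_0^{\al-1}t^{-\be}|B_0|$ and
\[
\avg{B_0}\Psi_{r_0}(u)\,dx\le\Psi_{r_0}(t)+C\eps_0^{\al-1}t^{-\be}\Psi_{r_0}(1).
\]
So we can choose $\eps_0\le t$, depending on $t$ but not on $r_0$, such that
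$N(u,B_0)\le2t$.

Put $\de_0=2t$ and let $(d_j)$ be the envelope of $(\de_j)$. For a constant
$M\ge1$, let
\[
l_0=0,\qquad l_{j+1}=l_j+Md_j\qquad\text{and}\qquad v_j=(u-l_j)_+.
\]
We show by induction that $N(v_j,B_j)\le d_j$ when $M$ is suitably chosen.
This holds for $j=0$. Assume that it holds up to some $j$. The function
$v_{j+1}$ vanishes outside $B_0$, and $v_{j+1}\le v_i$ for $i\le j$. Hence
$N(v_{j+1},B_j)\le d_j$, and by \eqref{eq-tail}, \eqref{eq-mean} and
\eqref{eq-slow},
\[
\Tail(v_{j+1},B_j)\simle\sum_{i=0}^{j-1}g_i(d_i)\simle g_j(d_j).
\]
If $\phi\in V$ has compact support in $B_j$ and $0\le\phi\le1$, then by
Lemma~\ref{lem-mass},
\[
\EE(u,\phi)\simle\capp(K\cap\overline{B}_j,B_0)\simle r_j^ng_j(d_j).
\]
For $j=0$ we used here that $K\subset\overline{B}_1$ and $\de_1\le d_0$.
Thus case (a) of Lemma~\ref{lem-decay} holds for $v_{j+1}$ in $B_j$, with a
constant $A$ that does not depend on $j$, $M$ or $t$. Let $\eps$ correspond
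to this $A$, and fix $M$ so that $2^nM^{1-\al}\le\eps$. By Chebyshev's
inequality,
\begin{equation}\label{eq-level}
|\{u>l_{j+1}\}\cap B_{j+1}|\le|\{v_j>Md_j\}\cap B_j|
\le M^{1-\al}|B_j|\le\eps|B_{j+1}|.
\end{equation}
Lemma~\ref{lem-decay} now gives $N(v_{j+1},B_{j+1})\le d_j/2\le d_{j+1}$,
which completes the induction.

Finally, $l_j\le3Mt/(1-\lambda)$ for all $j$. With $t=(1-\lambda)/(6M)$, the
estimate \eqref{eq-level} implies \eqref{eq-half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Wiener}, sufficiency]
Assume \eqref{eq-W}. Let $f\in V\cap C(\Rn)$ be bounded and $c<f(0)$. As
$u_{-f}=-u_f$, it is enough to show that $\essliminf_{x\to0}u_f(x)\ge c$.
An increasing affine change of the unknown function preserves the general
assumptions, with the same $H_0$ and $H$ and a new $\La$. We may therefore
assume that $f\ge0$ and $c=1$.

Choose $r_0$ so that $f\ge1$ in $B_0$, and let $u$ be a potential of
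$K=\overline{B}_1\setm\Om$ in $B_0$. Then $u\le f$ and $u_f\ge0$, so
$(u-u_f)_+\le\min\{u,|f-u_f|\}$. By Lemma~\ref{lem-V0},
$(u-u_f)_+\in V_0(B_0\cap\Om)$, and comparison gives $u\le u_f$.

Apply Proposition~\ref{prop-lower} to $u$, and suppose that
$m:=\lim_jm_j<1$. We use Lemma~\ref{lem-pot}(c) with $l=m_j$ and
$B'=B_{j+1}$. Since $G_{r_j}(v_j)\le g_j(v_j)$, it follows from
\eqref{eq-cutoff} and \eqref{eq-mean} that
\begin{align*}
(1-m)^\be\capp(\overline{B}_{j+2}\setm\Om,B_{j+1})
&\simle E(v_j,B_{j+1})+\int_{B_j}g_j(v_j)\,dx\\
&\simle r_j^ng_j(d_j).
\end{align*}
Hence $\de(\Om^c,r_{j+2})\le C(m)d_j$. As $(d_j)$ is summable, this
contradicts \eqref{eq-W}, by Lemma~\ref{lem-sum}. So $m=1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Wiener}, necessity]
Assume that the integral in \eqref{eq-W} converges. We first show that for
every ball $B$ centred at $0$,
\begin{equation}\label{eq-point}
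\capp(\overline{B(0,\rho)},B)\to0\quad\text{as }\rho\to0.
\end{equation}
By Lemma~\ref{lem-sum}, we can choose $r_0$ so small that
Proposition~\ref{prop-upper} applies to $K=\overline{B}_1\setm\Om$. Let $u$
be a potential of $K$ in $B_0$ and $w_j=(2u-1)_+\eta_{B_j}$. Since $0\in K$,
Lemma~\ref{lem-pot}(c) shows that $w_j\in\K(\{0\},B)$ for large $j$. By
\eqref{eq-cutoff}, \eqref{eq-half} and Lemma~\ref{lem-PI},
$E(w_j)\simle E(u)$. Moreover, $w_j\to0$ a.e. Lemma~\ref{lem-V0}(a) thus
shows that the zero function belongs to $\K(\{0\},B)$, and so
$\capp(\{0\},B)=0$. If $\zeta$ is admissible for $\{0\}$, then $2\zeta$ is
admissible for $\overline{B(0,\rho)}$ when $\rho$ is small. This proves
\eqref{eq-point}.

Now choose a new $r_0$, so large that $\Om\subset B_0$, and let
$K=\overline{B(0,\rho)}\setm\Om$ with $\rho\le r_1$. For each $j\ge1$, the
number $\de(K,r_j)$ is at most $\de(\Om^c,r_j)$ and tends to $0$ with $\rho$,
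by \eqref{eq-point}. By dominated convergence we can fix $\rho$ so that
$\sum_{j\ge1}\de(K,r_j)\le\eps_0$. A potential $u$ of $K$ in $B_0$ then
satisfies \eqref{eq-half}.

Let $f(x)=(1-|x|/\rho)_+$, and let $\zeta_k$ be admissible functions tending
to $u$ in norm and a.e. Since $f\le|\zeta_k|$ outside $\Om$, we have
$(f-|\zeta_k|-1/k)_+\in\Lip_c(\Om)$. Hence $(f-u)_+\in V_0(\Om)$, by
Lemma~\ref{lem-V0}(a). As
\[
(u_f-u)_+\le|u_f-f|+(f-u)_+,
\]
Lemma~\ref{lem-V0}(b) and comparison give $u_f\le u$. So $u_f\le\frac12$ in at
least half of each ball $B_j$, $j\ge1$. Near $0$ we have $u_f=f>\frac12$
outside $\Om$. Therefore
$\essliminf_{\Om\ni x\to0}u_f(x)\le\frac12<f(0)$, and $0$ is irregular.
\end{proof}

\section{Proofs of Lemma~\ref{lem-comp} and Theorem~\ref{thm-leading}}
\label{sec-sums}

\emph{In this section $\LL$ is the sum \eqref{eq-sum}, and $(s,p)=(s_1,p_1)$ is
the type of its leading term. Constants may depend on all the types.}

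\medskip

The general assumptions hold with
\[
H_0(t)=\sum_{s_i=1}t^{p_i}\quad\text{and}\quad
H(\rho,t)=\sum_{s_i<1}t^{p_i}\rho^{-n-s_ip_i}.
\]
Thus $E(u)=\sum_i[u]_{s_i,p_i}^{p_i}$, where $[\,\cdot\,]_{s,p}$ is the
Gagliardo seminorm on $\Rn$ if $s<1$, and $[u]_{1,p}=\|\nabla u\|_p$. We
write $\|u\|_{s,p}=\|u\|_p+[u]_{s,p}$.

\begin{proof}[Proof of Lemma~\ref{lem-comp}]
Only the inequality $\simle$ needs a proof. A dilation by $r\le1$ multiplies
the $i$th energy by $r^{n-s_ip_i}\le r^{n-sp}$, so we may assume that $r=1$.
Let $\zeta$ be admissible for $K$ in $B=B(0,2)$. By the Poincar\'e
inequality, $A:=\|\zeta\|_{s,p}^p\simeq[\zeta]_{s,p}^p$. We begin by
constructing $0\le w\in\Lip_c(\Rn)$ such that $w\ge\frac12$ on $K$ and
\begin{equation}\label{eq-w}
\|w\|_{s_i,p_i}^{p_i}\simle A\quad\text{if } i=1\text{ or }p_i<p.
\end{equation}

If $s=1$, take $w=(\zeta-\frac12)_+$. Then $|\{w>0\}|\simle A$, and
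H\"older's inequality gives
$\|w\|_{s_i,p_i}^{p_i}\simle\|w\|_{1,p_i}^{p_i}\simle A$ for $p_i\le p$.

Let $s<1$. For $j\ge0$ and $q>1$, put
$|v|_{j,q}=\|v\|_q+2^{-j}\|\nabla v\|_q$. Then
$\|v(\,\cdot+z)-v\|_q\le\min\{2,2^j|z|\}|v|_{j,q}$. Splitting the integral over
$z$ into dyadic shells and using Young's inequality for sequences, we get the
standard estimate
\begin{equation}\label{eq-synth}
\biggl\|\sum_{j}v_j\biggr\|_{t,q}^q\simle\sum_j2^{jtq}|v_j|_{j,q}^q,
\qquad0<t<1,
\end{equation}
with a constant depending on $t$ and $q$. For a single term it also holds
when $t=1$.

Let $\zeta_j$ be the mollification of $\zeta$ at scale $2^{-j}$, $f_0=\zeta_0$
and $f_j=\zeta_j-\zeta_{j-1}$ for $j\ge1$, so that $\zeta=\sum_jf_j$. Put
$b_j=|f_j|_{j,p}$. Then $b_0\simle\|\zeta\|_p$. For $j\ge1$ the kernels
defining $f_j$ and $\nabla f_j$ have mean zero, whence
\[
b_j^p\simle2^{jn}\int_{|z|<2^{1-j}}\|\zeta(\,\cdot+z)-\zeta\|_p^p\,dz.
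\]
It follows that
\begin{equation}\label{eq-bj}
\sum_{j=0}^\infty2^{jsp}b_j^p\simle A.
\end{equation}
By \eqref{eq-leading}, there is $\theta\in(0,1)$ such that
$s_ip_i+\theta p<sp$ whenever $p_i<p$. Let $t_j=c2^{-j\theta}$, with $c$
chosen so that $\sum_jt_j=\frac12$, and define
\[
w_j=(|f_j|-t_j)_+\quad\text{and}\quad w=\sum_{j=0}^\infty w_j.
\]
(This is the soft thresholding familiar from wavelet approximation.) Since
$\zeta$ is Lipschitz, $\|f_j\|_\infty=O(2^{-j})$, and only finitely many
$w_j$ are nonzero. So $w\in\Lip_c(\Rn)$ and $w\ge\zeta-\frac12$. As
$|w_j|_{j,p}\le b_j$, the case $i=1$ of \eqref{eq-w} follows from
\eqref{eq-synth} and \eqref{eq-bj}.

For $p_i<p$ we use that $|\{w_j>0\}|\le(b_j/t_j)^p$. By H\"older's inequality
and \eqref{eq-bj},
\[
\|w_j\|_{s_i,p_i}^{p_i}\simle2^{js_ip_i}|w_j|_{j,p_i}^{p_i}
\le2^{js_ip_i}b_j^p\,t_j^{p_i-p}\simle2^{-j(sp-s_ip_i-\theta p)}A.
\]
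The triangle inequality now gives \eqref{eq-w}.

In both cases, the function $v=\eta_B\min\{2w,1\}$ is admissible for $K$ in
$B$. It also satisfies \eqref{eq-w}, since truncation and multiplication by
$\eta_B$ increase each norm by at most a constant factor. It remains to
estimate $[v]_{s_i,p_i}^{p_i}$ when $i\ge2$ and $p_i\ge p$. Then $s_i<1$, by
\eqref{eq-leading}. Because $0\le v\le1$, the pairs with $|x-y|>1$ contribute
$\simle\|v\|_p^p\simle A$. The other pairs contribute at most
\begin{equation}\label{eq-near}
\int_{\Rn}\int_{\Rn}\frac{|v(x)-v(y)|^{p_i}}{|x-y|^{n+sp}}\,dy\,dx.
\end{equation}
If $s<1$, this is at most $[v]_{s,p}^p\simle A$. If $s=1$ and $p_i>p$, let
$\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla v|$. Then
\[
|v(x)-v(y)|\simle\min\{1,|x-y|\mathcal M(x)\}+\min\{1,|x-y|\mathcal M(y)\},
\]
so \eqref{eq-near} is $\simle\|\mathcal M\|_p^p\simle A$. If $s=1$ and
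$p_i=p$, we simply use $\|v\|_{s_i,p}\simle\|v\|_{1,p}$. Altogether
$E(v)\simle[\zeta]_{s,p}^p$, and we take the infimum over $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-leading}]
For $0<r\le1$, let $\de(r)=\de(\Om^c,r)$ and
\[
\Gamma(r)=r^{sp-n}\capp_{s,p}(\overline{B(0,r)}\setm\Om,B(0,2r)).
\]
Lemma~\ref{lem-comp} shows that
\[
\Gamma(r)\simeq r^{sp}g_r(\de(r))\simeq\sum_{i=1}^Nr^{sp-s_ip_i}\de(r)^{p_i-1}.
\]
Since $\de(r)\simle1$, it follows from \eqref{eq-leading} that for some
$\theta>0$,
\[
\de(r)\simle\Gamma(r)^{1/(p-1)}\simle\de(r)+r^\theta.
\]
Hence \eqref{eq-W} and \eqref{eq-W-sp} are equivalent. By
Theorem~\ref{thm-Wiener}, applied to $\LL$ and to $\LL_1$, the two operators
have the same regular points. For the last statement, note that $sq=p$
implies $q>p$, so $-\Delta_p$ is the leading term exactly when $sq\le p$.
\end{proof}

\section{Corollary~\ref{cor-destroy} and examples}\label{sec-examples}

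\begin{proof}[Proof of Corollary~\ref{cor-destroy}]
By Theorem~\ref{thm-leading}, we must decide when regularity for $(s_2,p_2)$
fails to imply regularity for $(s_1,p_1)$. Under \eqref{eq-leading},
Theorem~1.2 in \cite{BBK}, which builds on Adams--Hedberg~\cite{AH84}, says
that the implication holds for all bounded open sets exactly when either
$s_1p_1\ge n$, or
\[
s_2p_2<s_1p_1<n\quad\text{and}\quad
\frac{s_2(p_1-1)+n}{p_1}\le\frac{s_1(p_2-1)+n}{p_2}.
\]
The last inequality is equivalent to
\[
\frac{n-s_1p_1}{p_1-1}\le\frac{n-s_2p_2}{p_2-1}.
\]
This never holds when $s_1p_1=s_2p_2<n$, since then $p_1<p_2$.
\end{proof}

For instance, let $n=3$, $x_j=(2^{-j},0,0)$ and
\[
\Om=B(0,1)\setm\biggl(\{0\}\cup
\bigcup_{j=1}^\infty\overline{B(x_j,2^{-j-2}j^{-3/2})}\biggr),
\]
a set of the kind used in \cite{AH84} and \cite{BBK}. For $sp<n$, the
capacity is subadditive and a small ball of radius $\rho$ has capacity
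comparable to $\rho^{n-sp}$. So the integrand in \eqref{eq-W-sp} at
$r=2^{-j}$ is comparable to $j^{-1}$ for the type $(\frac14,4)$, and to
$j^{-3/2}$ for the type $(1,2)$. The origin is thus regular for
$(-\Delta_4)^{1/4}$, but irregular for $-\eps\Delta+(-\Delta_4)^{1/4}$ for
every $\eps>0$.

In the opposite direction nothing is lost: a point that is regular for
$-\Delta_p$ remains regular for every $-\Delta_p+(-\Delta_q)^s$. For
$sq\le p$ this is Theorem~\ref{thm-leading}. For $sq>p$ we have $q>p$, and
the condition in Corollary~\ref{cor-destroy} cannot hold.

Theorem~\ref{thm-Wiener} also covers operators without a leading term. Let
$\mu\ne0$ be a finite Borel measure with compact support in
$(0,1]\times(1,\infty)$, and
\[
\LL=\int_{\{s<1\}}(1-s)(-\Delta_p)^s\,d\mu(s,p)-\int_{\{s=1\}}\Delta_p\,d\mu(s,p).
\]
The general assumptions hold with
\[
H(\rho,t)=\int_{\{s<1\}}(1-s)t^p\rho^{-n-sp}\,d\mu
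\quad\text{and}\quad H_0(t)=\int_{\{s=1\}}t^p\,d\mu,
\]
and $g_r(t)\simeq\int t^{p-1}r^{-sp}\,d\mu$. So $x_0$ is regular if and only
if $\int_0^1\de(r)\,dr/r=\infty$, where $\de(r)$ solves
\[
\int r^{n-sp}\de(r)^{p-1}\,d\mu(s,p)
=\capp(\overline{B(x_0,r)}\setm\Om,B(x_0,2r)).
\]
Finally, the choices $H\equiv0$, and $H_0\equiv0$ with
$H(\rho,t)=\Phi(t/\rho^s)\rho^{-n}$, give the local and nonlocal equations
with Orlicz growth studied in \cite{LeeLee} and \cite{KLL25}.

\end{document}
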